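\documentclass[aps,prb,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\B}{\mathrm{B}}

\begin{document}
\title{A Gibbs-Bogoliubov inequality for interfaces: lattice density functional theory never underestimates the surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mean-field density functional theory (DFT) of a lattice gas gives an upper bound on the grand potential. It is mostly used, however, to calculate interfacial tensions. These are differences of grand potentials, about which the bound says nothing. Here we prove a stronger inequality which does apply to differences. It shows that, for any lattice gas with attractive pair interactions of finite range, the exact liquid-gas interfacial tension is at most that of the Bethe DFT, which in turn is at most that of the mean-field DFT. This holds at every temperature, for every orientation and in every dimension $d\geq2$. The same ordering holds for the adhesion tension at a wall whose net field favours the liquid, including walls with a van der Waals tail. We also show that the square-gradient formula of van der Waals is a rigorous upper bound on the exact tension, and we give its Bethe counterpart in closed form.
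\end{abstract}

\maketitle

\section{Introduction}

Whether a liquid beads up on a surface or spreads over it is decided by interfacial tensions. They also fix the shape of a drop and the barrier to nucleating one. The standard way to obtain them from the molecular interactions is classical density functional theory (DFT),\cite{Evans79} in which an approximate grand potential is minimised over density profiles. It is natural to ask how a tension found in this way is related to the true one.

The lattice gas is the simplest setting for this question. Hughes, Thiele and Archer\cite{HTA} derive its mean-field DFT from the Gibbs-Bogoliubov inequality, so that the approximate grand potential lies above the exact one, and then use it to calculate tensions and contact angles. The inequality gives no control over these quantities. To find a tension one subtracts the grand potential of a uniform system from that of a system with an interface. Both are overestimated, each by an amount proportional to the volume, whereas the difference is only proportional to the area.

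Later work has improved the functional but has left this difficulty in place. Ruozzi\cite{Ruozzi} proved that the Bethe approximation is also an upper bound on the grand potential, and it is a tighter one. Maeritz and Oettel\cite{MO} constructed a functional with the Bethe-Peierls binodal and found numerically that it improves on the mean-field tensions. On the rigorous side, the tension is known for some solvable planar models\cite{Onsager} and in the limit of infinitely long-ranged attractions.\cite{ABCP} For nearest neighbour coupling $J$ and an interface normal to a lattice axis, Bricmont, Lebowitz and Pfister\cite{BLP,Pfister} proved $\beta\gamma\leq2Jm_0^2$, where $m_0$ is the exact spontaneous magnetisation. Mean-field theory is known to overestimate the magnetisation,\cite{Thompson} but we know of no earlier proof that either DFT bounds an interfacial tension.

We have two aims. (i) We show that the error of each DFT is smallest when the external field favours the liquid everywhere. The error for a system with an interface is then at least the error for the uniform liquid, and so the subtraction preserves the inequality. (ii) We deduce that
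\begin{equation}\label{eq:headline}
\gamma\leq\gamma_\B\leq\gamma_\MF ,
\end{equation}
where $\gamma$ is the exact tension and the subscripts denote the Bethe and mean-field theories, and we turn these bounds into explicit formulae.

In \S\ref{sec:model} we define the model and the two functionals, and list the known results that are needed. The main inequality is derived in \S\ref{sec:main}. We apply it to the liquid-gas interface in \S\ref{sec:interface} and to the fluid at a wall in \S\ref{sec:wall}. Our conclusions are in \S\ref{sec:conclusions}.

\section{The Lattice Gas and its Density Functionals}\label{sec:model}

\subsection{Energy of the System}

Each site $i$ of a finite set $\Lambda$ has an occupation number $n_i\in\{0,1\}$, and the energy is
\begin{equation}
E=\sum_iV_in_i-\sum_{i<j}\epsilon_{ij}n_in_j,\qquad \epsilon_{ij}\geq0 .
\end{equation}
We use the spins $\sigma_i=2n_i-1$. At chemical potential $\mu$ and inverse temperature $\beta=1/k_BT$, the grand partition function is, up to a constant factor,
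\begin{equation}
Z(h)=\sum_\sigma\exp\Big(\sum_{i<j}J_{ij}\sigma_i\sigma_j+\sum_ih_i\sigma_i\Big),
\end{equation}
with $J_{ij}=\beta\epsilon_{ij}/4$ and $h_i=\beta(\mu-V_i)/2+\sum_jJ_{ij}$. The factor is the same in the exact and approximate theories, so we drop it and call $\omega(h)=-\ln Z(h)$ the grand potential. A positive field $h_i$ favours the liquid.

\subsection{Two Functionals}

We describe a density profile $\rho_i$ by $m_i=2\rho_i-1$. Both functionals have the form
\begin{equation}\label{eq:functional}
\mathcal F[m]=\sum_i\big[I(m_i)-h_im_i\big]+\sum_{i<j}\psi_{ij}(m_i,m_j),\qquad
I(m)=\sum_{s=\pm1}\frac{1+sm}{2}\ln\frac{1+sm}{2}.
\end{equation}
For a pair with coupling $J$, the two choices are
\begin{align}
\psi^\MF(a,b)&=-Jab,\\
\psi^\B(a,b)&=\min_p\sum_{s,s'=\pm1}p_{ss'}\big[\ln p_{ss'}-Jss'\big]-I(a)-I(b).\label{eq:bethe}
\end{align}
The minimum is over distributions $p$ of two spins with means $a$ and $b$. The first choice is the DFT of Ref.~\onlinecite{HTA}. In both cases $\psi$ is continuous and symmetric on $[-1,1]^2$, with $\psi(-a,-b)=\psi(a,b)$ and $\psi(a,\pm1)=\mp Ja$. We write $\omega_\MF(h)$ and $\omega_\B(h)$ for the global minima of $\mathcal F$, and $\omega_X$ for either of them.

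\subsection{Known Results}

We rely on the following facts. Inequalities between fields, or between couplings, are meant componentwise.

(a) \emph{Ginibre's comparison.}\cite{Ginibre,FV} If two sets of couplings and fields satisfy $|K|\leq K'$ and $|h|\leq h'$, then
$|\langle\prod_{i\in A}\sigma_i\rangle_{K,h}|\leq\langle\prod_{i\in A}\sigma_i\rangle_{K',h'}$ for every set of sites $A$.

(b) \emph{The FKG inequality.}\cite{FKG} Let $P$ be a positive probability distribution on the subsets of $\Lambda$ which is log-supermodular, i.e.\ $P(S\cup S')P(S\cap S')\geq P(S)P(S')$. If $x(S)$ is non-decreasing and $y(S)$ is non-increasing, then $\langle xy\rangle_P\leq\langle x\rangle_P\langle y\rangle_P$.

(c) \emph{Lifts.} An $N$-lift of the system has $N$ copies of each site $i$, all with field $h_i$. For each interacting pair $ij$, the copies of $i$ are joined to the copies of $j$ by a perfect matching of bonds of strength $J_{ij}$. Vontobel\cite{Vontobel} showed that $e^{-\omega_\B(h)}$ is the upper limit, as $N\to\infty$, of the $N$th root of the partition function averaged over all $N$-lifts. Ruozzi\cite{Ruozzi} showed that $\omega(h)\leq\omega_\B(h)$ for $J\geq0$ and arbitrary $h$. Apply this to an $N$-lift, using the same trial profile on every copy. Its exact grand potential $\tilde\omega$ then obeys
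\begin{equation}\label{eq:ruozzi}
\tilde\omega(h)\leq N\omega_\B(h).
\end{equation}

(d) \emph{Minimisers for fields $g\geq0$.} Consider the following iterations for variables $u_{i\to j}$ on the directed bonds:
\begin{equation}\label{eq:iteration}
\begin{aligned}
\MF:&\quad u_{i\to j}\leftarrow J_{ij}\tanh\Big(g_i+\sum_ku_{k\to i}\Big),\\
\B:&\quad u_{i\to j}\leftarrow\artanh\Big[\tanh J_{ij}\,\tanh\Big(g_i+\sum_{k\neq j}u_{k\to i}\Big)\Big].
\end{aligned}
\end{equation}
Both preserve the ordering of $u$. Started from the largest possible values, $u_{i\to j}=J_{ij}$, they therefore decrease to their greatest fixed point. Koehler\cite{Koehler} proved that this fixed point gives a global minimiser of $\mathcal F$, namely $m_i=\tanh(g_i+\sum_ku_{k\to i})$.

\section{An Inequality for Free Energy Differences}\label{sec:main}

Our main result is that, for any finite system with $J_{ij}\geq0$ and any two fields with $|h_i|\leq g_i$ for all $i$,
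\begin{equation}\label{eq:main}
\boxed{\;\omega(h)-\omega(g)\;\leq\;\omega_\B(h)-\omega_\B(g)\;\leq\;\omega_\MF(h)-\omega_\MF(g).\;}
\end{equation}
To compare this with the usual bounds, we write it as
\begin{equation}
\omega(h)\leq\omega_X(h)-\big[\omega_X(g)-\omega(g)\big].
\end{equation}
The bracket is non-negative, and it vanishes when all $g_i\to\infty$. The mean-field Gibbs-Bogoliubov bound and the Bethe bound are thus the limiting cases of Eq.~\eqref{eq:main}. For finite $g$, the whole error of the DFT in the field $g$ may be subtracted.

The idea of the proof is to take two copies of the system and mix their bonds. We show that mixing can only raise the difference $\omega(h)-\omega(g)$ per copy. Repeated mixing then leads to one DFT or the other, depending on how it is done.

\subsection{Adding a Site}

For $S\subseteq\Lambda$, let $Z_S(K,h)$ be the partition function of the spins in $S$ alone, with couplings $K$ and fields $h$, and set $Z_\emptyset=1$. Summing over the spin at a site $i\notin S$ gives
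\begin{equation}\label{eq:add}
\frac{Z_{S\cup\{i\}}(K,h)}{Z_S(K,h)}=2\Big\langle\cosh\Big(h_i+\sum_{j\in S}K_{ij}\sigma_j\Big)\Big\rangle_{S,K,h}.
\end{equation}
Expand the cosh as a power series. Each term is a positive number, times a monomial in $h_i$ and the $K_{ij}$, times a spin correlation. By (a), the right hand side cannot decrease when $(K,h)$ is replaced by $(K',h')$ with $|K|\leq K'$ and $|h|\leq h'$. Hence
\begin{equation}\label{eq:monotone}
Z_S(K,h)/Z_S(K',h')\quad\text{is non-increasing in }S .
\end{equation}

Next let $K,h\geq0$, $S\subseteq S'$ and $i\notin S'$. The ratio \eqref{eq:add} for $S$ equals the ratio for $S'$ with all couplings to $S'\setminus S$ switched off, and so is no larger than the ratio for $S'$. Adding sites one at a time, we find that
\begin{equation}\label{eq:supermodular}
Z_S(K,h)\quad\text{is log-supermodular in }S\text{ when }K,h\geq0 .
\end{equation}

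\subsection{Doubling the System}

Choose numbers $0\leq C_{ij}\leq J_{ij}$. The doubled system has two spins $\sigma_i,\sigma_i'$ at each site, and Boltzmann exponent
\begin{equation}
\sum_{i<j}\Big[(J_{ij}-C_{ij})(\sigma_i\sigma_j+\sigma_i'\sigma_j')+C_{ij}(\sigma_i\sigma_j'+\sigma_i'\sigma_j)\Big]+\sum_ih_i(\sigma_i+\sigma_i').
\end{equation}
It is again attractive. We denote its partition function by $\tilde Z(h)=e^{-\tilde\omega(h)}$.

We sort the configurations by the set $S=\{i:\sigma_i\neq\sigma_i'\}$. This is a classical device,\cite{Lebowitz74,vB} and recent work on Ising interfaces also uses the distribution of such a set.\cite{JL} A pair contributes $2J_{ij}\sigma_i\sigma_j$ if both sites lie outside $S$, and $(2J_{ij}-4C_{ij})\sigma_i\sigma_j$ if both lie inside. It contributes nothing if only one site lies in $S$. The field acts only outside $S$. Therefore
\begin{equation}\label{eq:split}
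\tilde Z(h)=\sum_SZ_{\Lambda\setminus S}(2J,2h)\,Z_S(2J-4C,0).
\end{equation}
For $C=0$ the copies are independent and this sum equals $Z(h)^2$. We may thus define a probability distribution and two functions by
\begin{equation}
P(S)=\frac{Z_{\Lambda\setminus S}(2J,2g)\,Z_S(2J,0)}{Z(g)^2},\qquad
x(S)=\frac{Z_{\Lambda\setminus S}(2J,2h)}{Z_{\Lambda\setminus S}(2J,2g)},\qquad
y(S)=\frac{Z_S(2J-4C,0)}{Z_S(2J,0)} .
\end{equation}
Taking complements preserves log-supermodularity, so $P$ is log-supermodular by Eq.~\eqref{eq:supermodular}. By Eq.~\eqref{eq:monotone}, $x$ is non-decreasing because $|h|\leq g$, and $y$ is non-increasing because $|2J-4C|\leq2J$. From Eq.~\eqref{eq:split},
\begin{equation}
\langle x\rangle_P=\frac{Z(h)^2}{Z(g)^2},\qquad
\langle y\rangle_P=\frac{\tilde Z(g)}{Z(g)^2},\qquad
\langle xy\rangle_P=\frac{\tilde Z(h)}{Z(g)^2}.
\end{equation}
The FKG inequality now gives $\tilde Z(h)/\tilde Z(g)\leq Z(h)^2/Z(g)^2$, which is
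\begin{equation}\label{eq:doubling}
2\big[\omega(h)-\omega(g)\big]\leq\tilde\omega(h)-\tilde\omega(g).
\end{equation}
The doubled system satisfies the same hypotheses as the original, so we can repeat the step. After $n$ doublings there are $N=2^n$ copies of each site, and the grand potential $\omega_n$ obeys
\begin{equation}\label{eq:repeated}
\omega(h)-\omega(g)\leq\frac{\omega_n(h)-\omega_n(g)}{N}.
\end{equation}

\subsection{The Mean-Field Bound}\label{sec:mf}

At each step, let $C$ be half of the current coupling. After $n$ steps, every copy of $i$ is coupled to every copy of $j$ with strength $J_{ij}/N$. If $m_i$ is the mean of the $N$ spins at site $i$, the Boltzmann exponent is $N(\sum_{i<j}J_{ij}m_im_j+\sum_ih_im_i)$.

Each $m_i$ takes $N+1$ equally spaced values. The number of ways of realising one of them lies between $e^{-NI(m_i)}/(N+1)$ and $e^{-NI(m_i)}$. Since $\mathcal F$ is continuous, it follows that $\omega_n(h)/N\to\omega_\MF(h)$, and likewise for $g$. Eq.~\eqref{eq:repeated} becomes
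\begin{equation}\label{eq:mfbound}
\omega(h)-\omega(g)\leq\omega_\MF(h)-\omega_\MF(g).
\end{equation}

\subsection{The Bethe Bound}

Now let each $C_{ij}$ be either $0$ or $J_{ij}$. The doubled system is then a 2-lift, and after $n$ steps we have an $N$-lift of the original system.

We can make these choices so as to remove all short cycles, by a standard argument.\cite{Csikvari} Suppose that the shortest cycles of bonds have length $\ell$ and that there are $c$ of them. A 2-lift has no shorter cycle, and each of its $\ell$-cycles lies over one of these. If the $C_{ij}$ are chosen by tossing fair coins, each of the $c$ cycles becomes either two $\ell$-cycles or one $2\ell$-cycle, with equal probability. The mean number of $\ell$-cycles is therefore $c$. The choice $C=0$ gives $2c$, so some other choice gives fewer than $c$. Continuing in this way, we obtain a sequence of lifts in which the length of the shortest cycle tends to infinity.

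By Eq.~\eqref{eq:ruozzi}, $\omega_n(h)\leq N\omega_\B(h)$. The first inequality in Eq.~\eqref{eq:main} therefore follows from Eq.~\eqref{eq:repeated} once we know that
\begin{equation}\label{eq:local}
\liminf_{n\to\infty}\omega_n(g)/N\geq\omega_\B(g)\qquad\text{for }g\geq0 .
\end{equation}
This is a version of the theorem of Dembo and Montanari\cite{DM} on locally tree-like graphs. We include a proof, since our couplings and fields are not uniform.

Add a constant $b>0$ to every $g_i$, and let $\mathcal T$ be the Bethe map in Eq.~\eqref{eq:iteration}. For $u\geq0$ it is non-decreasing and concave, and every component of $\mathcal T(0)$ is positive. Iterating from $u=0$ leads to its least non-negative fixed point $u$. Let $u'$ be the greatest fixed point, and let $t\in(0,1]$ be the smallest of the ratios $u_{i\to j}/u'_{i\to j}$. If $t<1$, then
\begin{equation*}
u\geq\mathcal T(tu')\geq tu'+(1-t)\mathcal T(0)>tu'
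\end{equation*}
in every component, which contradicts the definition of $t$. So $u=u'$. By (d), the profile $m_i^{(\ell)}(b)$ obtained after $\ell$ iterations from $u=0$ increases to a minimiser $m_i(b)$. The function $\omega_\B(g+b)$ is a minimum of linear functions of $b$. It is therefore concave, with derivative $-\sum_im_i(b)$ for almost every $b$.

For fixed $\ell$ and large $n$, the neighbourhood of radius $\ell$ of any site in the $n$th lift is a tree. By (a), switching off all other bonds cannot raise the mean spin at its centre. On the tree the Bethe recursion is exact, so the mean spin at any copy of $i$ is at least $m_i^{(\ell)}(b)$. Integrating with respect to the field gives
\begin{equation}\label{eq:integrate}
\frac{\omega_n(g)}{N}\geq\frac{\omega_n(g+b_0)}{N}+\int_0^{b_0}\sum_im_i^{(\ell)}(b)\,db .
\end{equation}
In the field $g+b_0$, a configuration with $k$ negative spins has at most $e^{-2b_0k}$ times the weight of the completely filled one. Hence
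\begin{equation}
\frac{\omega_n(g+b_0)}{N}\geq-\sum_{i<j}J_{ij}-\sum_i(g_i+b_0)-|\Lambda|e^{-2b_0}\geq\omega_\B(g+b_0)-|\Lambda|e^{-2b_0},
\end{equation}
where the last step uses the trial profile $m_i=1$. We insert this in Eq.~\eqref{eq:integrate}, and let $n\to\infty$ and then $\ell\to\infty$. The right hand side tends to $\omega_\B(g)-|\Lambda|e^{-2b_0}$. Letting $b_0\to\infty$ proves Eq.~\eqref{eq:local}.

\subsection{Ordering the Two Bounds}

Apply Eq.~\eqref{eq:mfbound} to an arbitrary $N$-lift, whose grand potentials we mark with a tilde:
\begin{equation}
\tilde\omega(h)\leq\tilde\omega(g)+\tilde\omega_\MF(h)-\tilde\omega_\MF(g).
\end{equation}
Here $\tilde\omega(g)\leq N\omega_\B(g)$ by Eq.~\eqref{eq:ruozzi}. Copying a minimiser to the lift shows that $\tilde\omega_\MF(h)\leq N\omega_\MF(h)$. Also $\tilde\omega_\MF(g)=N\omega_\MF(g)$ by (d), because the iteration gives the same values on all copies of a bond. Every $N$-lift thus satisfies
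\begin{equation}
\tilde\omega(h)/N\leq\omega_\B(g)+\omega_\MF(h)-\omega_\MF(g).
\end{equation}
By Vontobel's formula in (c), $\omega_\B(h)$ obeys the same bound. This completes the proof of Eq.~\eqref{eq:main}.

\subsection*{Exercise:}
Take two sites with coupling $J<1$, and fields $g=(b,b)$ and $h=(b,-b)$. Show that for small $b$ the three members of Eq.~\eqref{eq:main} are $4b^2\tanh J$, $4b^2\tanh J$ and $4b^2J/(1-J^2)$ to leading order. Why are the first two equal?

\section{The Liquid-Gas Interface}\label{sec:interface}

\subsection{The Interfacial Tension}

We now work on $\mathbb Z^d$ with $d\geq2$. The couplings $J_{ij}=J_{j-i}\geq0$ are translation invariant, have finite range and are positive for nearest neighbours. We set $V_i=0$ and take $\mu$ at its coexistence value, $\beta\mu_{coex}=-2\sum_vJ_v$. If the sites outside $\Lambda$ are frozen with spins $\eta_j$, the field inside is $\sum_{j\notin\Lambda}J_{ij}\eta_j$.

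Given a unit vector $\nu$, let $\Lambda_L$ consist of the sites in a cube of side $L$, centred at the origin, with two faces normal to $\nu$. Let $g$ be the field produced by $\eta_j=1$, which surrounds the cube with liquid. Let $h$ be the field produced by $\eta_j=\sgn(j\cdot\nu)$, with $\sgn0=1$, which forces an interface through it. The interfacial tension is given by
\begin{equation}\label{eq:tension}
\beta\gamma(\nu)=\limsup_{L\to\infty}\frac{\omega(h)-\omega(g)}{L^{d-1}}.
\end{equation}
This is the usual definition, and the limit is known to exist.\cite{MMR,Pfister} The DFT tensions $\gamma_X(\nu)$ are defined by the same formula with $\omega_X$ in place of $\omega$. Since $|h_i|\leq g_i$, Eq.~\eqref{eq:main} gives
\begin{equation}\label{eq:ordering}
\gamma(\nu)\leq\gamma_\B(\nu)\leq\gamma_\MF(\nu)
\end{equation}
at all temperatures and for all $\nu$. In particular, the exact Wulff shape $\{x:x\cdot\nu\leq\gamma(\nu)\text{ for all }\nu\}$ is contained in the Bethe one, which is contained in the mean-field one.

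\subsection{Trial Profiles}

We next show that any one-dimensional trial profile gives a bound. Everything in this subsection holds for either functional.

The free energy per site of the uniform fluid is $f(m)=I(m)+\frac12\sum_v\psi_v(m,m)$. Let $m_*\geq0$ be the value obtained from the iteration in (d) on the infinite lattice with zero field. Applying (d) on a large torus shows that $m_*$ minimises $f$, so the coexisting densities of the DFT are $(1\pm m_*)/2$. We define
\begin{equation}
W(m)=f(m)-f(m_*)\geq0,\qquad
\Gamma_v(a,b)=\psi_v(a,b)-\tfrac12\psi_v(a,a)-\tfrac12\psi_v(b,b).
\end{equation}
Setting $m_j=\eta_j$ outside the cube, we can regroup Eq.~\eqref{eq:functional} as
\begin{equation}\label{eq:regroup}
\mathcal F[m]=\sum_{i\in\Lambda_L}W(m_i)+\sum_{\{i,j\}\cap\Lambda_L\neq\emptyset}\Gamma_{j-i}(m_i,m_j)+\text{const},
\end{equation}
where the constant depends on neither $m$ nor $\eta$.

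Let $m^+$ be the minimiser for the field $g$ that is given by (d). A frozen liquid site $j$ acts on the iteration like a variable $u_{j\to i}$ held at its largest value $J_{ij}$. Because the iteration preserves order, $m_i^+\geq m_*$. For the same reason, $m_i^+$ is at most the $n$th iterate on the infinite lattice whenever $i$ is more than $n+1$ interaction ranges from the boundary. Thus $m_i^+\to m_*$ as the distance from the boundary grows, uniformly in $L$.

Choose a Lipschitz function $\phi(s)$ with $|\phi|\leq1$ and $\phi(s)=\sgn s$ for large $|s|$, and put $q=m_*\phi$. For the field $h$ we use the trial profile
\begin{equation}
m_i=m_i^+\,\phi(i\cdot\nu+a),\qquad|a|\leq\sqrt d .
\end{equation}
Every term of Eq.~\eqref{eq:regroup} is unchanged when the signs of its arguments are all reversed. The terms for $m$ and for $m^+$ therefore cancel, except within a fixed distance of the plane $i\cdot\nu=0$.

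The remaining terms are bounded, and only $O(\ell L^{d-2})$ of them lie within a distance $\ell$ of the boundary. In the other $O(L^{d-1})$ terms we may replace $m_i^+$ by $m_*$, with an error per term that vanishes as $\ell\to\infty$. Letting $L\to\infty$ and then $\ell\to\infty$, we obtain, uniformly in $a$,
\begin{equation}\label{eq:trial}
\omega_X(h)-\omega_X(g)\leq\sum_{i\in\Lambda_L}e(i\cdot\nu+a)+o(L^{d-1}),
\end{equation}
where
\begin{equation}
e(s)=W(q(s))+\frac12\sum_v\Gamma_v\big(q(s),q(s+v\cdot\nu)\big)
\end{equation}
vanishes outside a bounded interval. If $m_*=0$ then $e=0$, and the tension vanishes. From now on we assume $m_*>0$.

When $\nu$ is the first lattice axis, we set $a=0$ and find
\begin{equation}\label{eq:planar}
\beta\gamma\leq\beta\gamma_X\leq\sum_{k\in\mathbb Z}\Big[W(q_k)+\frac12\sum_v\Gamma_v(q_k,q_{k+v_1})\Big]
\end{equation}
for any sequence with $|q_k|\leq m_*$ that equals $\pm m_*$ for large $\pm k$. The right hand side is the excess grand potential that is minimised in planar DFT calculations.\cite{HTA} The result of such a calculation is therefore an upper bound on the true tension, even if it has not converged to the global minimum.

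For general $\nu$ we put $a=y\cdot\nu$ and average Eq.~\eqref{eq:trial} over $y\in[0,1)^d$. The sum becomes the integral of $e(x\cdot\nu)$ over a union of unit cells, which is $L^{d-1}\int e\,ds+O(L^{d-2})$. Hence
\begin{equation}\label{eq:continuum}
\beta\gamma_X(\nu)\leq\int_{-\infty}^\infty e(s)\,ds .
\end{equation}

\subsection{The Square-Gradient Formula}

To simplify Eq.~\eqref{eq:continuum}, we bound $\Gamma$ by a square. For a pair with coupling $J$, the symmetry of $\psi$ gives
\begin{equation}\label{eq:kernel}
\Gamma(a,b)=\frac12\int_a^b\!\!\int_a^b\kappa(x,y)\,dx\,dy,\qquad
\kappa(a,b)=-\frac{\partial^2\psi}{\partial a\,\partial b}.
\end{equation}
In the mean-field theory $\kappa=J$.

In the Bethe theory, write $p_{ss'}=(1+sa+s'b+ss'c)/4$ with $|a|,|b|<1$, and let $G(a,b,c)$ be the sum in Eq.~\eqref{eq:bethe}. It is strictly convex in $c$, and its minimum is at
\begin{equation}\label{eq:odds}
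p_{++}p_{--}=\lambda\,p_{+-}p_{-+},\qquad\lambda=e^{4J}.
\end{equation}
The second derivatives $G_{ab}$, $G_{ac}$, $G_{bc}$ and $G_{cc}$ are $\frac1{16}\sum_{s,s'}z/p_{ss'}$, with $z=ss'$, $s'$, $s$ and $1$ respectively. Therefore
\begin{equation}
\kappa(a,b)=\frac{G_{ac}G_{bc}}{G_{cc}}-G_{ab}
=\frac{(p_{+-}p_{-+})^{-1}-(p_{++}p_{--})^{-1}}{4\sum_{s,s'}p_{ss'}^{-1}}
=\frac{\lambda-1}{4R(a,b)},
\end{equation}
where $R=1+(\lambda-1)\delta$ and $\delta=p_{+-}+p_{-+}$. In terms of $\delta$, Eq.~\eqref{eq:odds} reads
\begin{equation*}
(1-\delta)^2-\tfrac14(a+b)^2=\lambda\big[\delta^2-\tfrac14(a-b)^2\big].
\end{equation*}
It follows that
\begin{align}
R(a,b)^2&=\lambda+\tfrac14(\lambda-1)\big[\lambda(a-b)^2-(a+b)^2\big]\nonumber\\
&\geq\lambda-\tfrac12(\lambda-1)(a^2+b^2)\nonumber\\
&=\tfrac12\big[R(a,a)^2+R(b,b)^2\big]\;\geq\;R(a,a)R(b,b).
\end{align}
In both theories we thus have $0\leq\kappa(a,b)\leq\sqrt{\kappa(a)\kappa(b)}$, where the diagonal values are
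\begin{equation}\label{eq:kappa}
\kappa^\MF(m)=J,\qquad
\kappa^\B(m)=\frac{e^{4J}-1}{4\sqrt{e^{4J}-(e^{4J}-1)m^2}} .
\end{equation}

Eq.~\eqref{eq:kernel} now gives $\Gamma(a,b)\leq\frac12\big(\int_a^b\sqrt{\kappa(m)}\,dm\big)^2$. By the Cauchy-Schwarz inequality, for any shift $t$,
\begin{equation}
\int\Gamma\big(q(s),q(s+t)\big)\,ds\leq\frac{t^2}{2}\int\kappa(q)\,q'^2\,ds .
\end{equation}
Using this in Eq.~\eqref{eq:continuum}, we find
\begin{equation}\label{eq:sg}
\beta\gamma_X(\nu)\leq\int\Big[\tfrac12D(q)\,q'^2+W(q)\Big]ds,\qquad
D(m)=\frac12\sum_v\kappa_v(m)\,(v\cdot\nu)^2 .
\end{equation}
Finally, fix $\zeta>0$ and let $q$ solve $q'=\sqrt{2[W(q)+\zeta]/D(q)}$ between $-m_*$ and $m_*$. This takes a finite interval of $s$, and we hold $q$ constant on either side. The integral in Eq.~\eqref{eq:sg} is then at most $\int_{-m_*}^{m_*}\sqrt{2D(W+\zeta)}\,dm$. Letting $\zeta\to0$ and using Eq.~\eqref{eq:ordering}, we arrive at
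\begin{equation}\label{eq:vdw}
\boxed{\;\beta\gamma(\nu)\leq\int_{-m_*}^{m_*}\sqrt{2D(m)W(m)}\;dm ,\;}
\end{equation}
where $m_*$, $D$ and $W$ may be taken from either theory.

With the mean-field choices, the right hand side is the formula of van der Waals and of Cahn and Hilliard.\cite{CH,RW} It is usually derived as an approximation for wide interfaces. Eq.~\eqref{eq:vdw} shows that for the lattice gas it is an upper bound, however sharp the interface may be. If the couplings have the symmetry of the cubic lattice, $D$ does not depend on $\nu$, and a single number bounds the tension in all directions.

\subsection{An Example}

The model of Ref.~\onlinecite{HTA} is a square lattice with attraction $\epsilon$ between nearest neighbours and $\epsilon/4$ between next nearest neighbours. The couplings are $J_1=\beta\epsilon/4$ and $J_2=\beta\epsilon/16$, and $D=\kappa_1+2\kappa_2$. The mean-field form of Eq.~\eqref{eq:vdw} is
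\begin{equation}\label{eq:example}
\beta\gamma(\nu)\leq\sqrt{\frac{3\beta\epsilon}{4}}\int_{-m_*}^{m_*}\sqrt{I(m)-I(m_*)+\frac{5\beta\epsilon}{8}\,(m_*^2-m^2)}\;dm ,
\end{equation}
where $m_*$ is the largest root of $m=\tanh(5\beta\epsilon m/4)$.

Just below the mean-field critical temperature $T_c=5\epsilon/4k_B$, we have $m_*^2\simeq3(T_c/T-1)$ and $W\simeq(m_*^2-m^2)^2/12$. The right hand side of Eq.~\eqref{eq:example} is then asymptotic to $2\sqrt{3/5}\,(T_c/T-1)^{3/2}$. For comparison, a bound of the type in Ref.~\onlinecite{BLP}, made explicit by replacing $m_0$ with $m_*$, vanishes only linearly.

\subsection*{Exercise:}
For nearest neighbour interactions in two dimensions, evaluate both versions of Eq.~\eqref{eq:vdw}. Compare them with Onsager's result\cite{Onsager} for the ordered phase, $\beta\gamma=2J+\ln\tanh J$.

\section{The Fluid at a Wall}\label{sec:wall}

Consider a slab of layers $k=1,\dots,H$ at $\mu=\mu_{coex}$, periodic with period $L$ in the lateral directions. The sites with $k\leq0$ form the wall and are empty. The wall exerts a potential $V_k$, which may be long-ranged. Its net field on layer $k$ is
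\begin{equation}
w_k=-\tfrac12\beta V_k-\sum_{v:\,v_1\leq-k}J_v ,
\end{equation}
where the sum accounts for the missing neighbours. We assume that $w_k\geq0$ for all $k$.

Let $g$ be the total field when the sites beyond layer $H$ are filled, and $h$ the total field when they are empty. The two far boundaries are related by particle-hole symmetry, so their own free energies cancel in the difference. Following Fr\"ohlich and Pfister,\cite{FP} we therefore define the adhesion tension $\Delta=\gamma_{wg}-\gamma_{wl}$, the difference between the wall-gas and wall-liquid tensions, by
\begin{equation}
\beta\Delta=\limsup_{H\to\infty}\,\limsup_{L\to\infty}\frac{\omega(h)-\omega(g)}{L^{d-1}} .
\end{equation}
We define $\Delta_X$ in the same way. In each layer $g=w+t$ and $h=w-t$, where $t\geq0$ is the field of the far boundary. Hence $|h|\leq g$, and Eq.~\eqref{eq:main} gives
\begin{equation}\label{eq:wall}
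\Delta\leq\Delta_\B\leq\Delta_\MF .
\end{equation}

The DFT values here are those of the usual one-dimensional calculation. To see this, note that $\kappa(a,b)\geq0$ implies
\begin{equation*}
\mathcal F[\max(m,m')]+\mathcal F[\min(m,m')]\leq\mathcal F[m]+\mathcal F[m'] ,
\end{equation*}
where the maximum and minimum are taken site by site. The maximum of two minimisers is thus a minimiser. Taking the maximum over all lateral translates of one minimiser gives a minimiser that depends only on $k$.

For the model of Ref.~\onlinecite{HTA}, the wall potential is $V_k=-\epsilon_wk^{-3}$. Then $w_1=\beta(\epsilon_w-3\epsilon/4)/2$, and $w_k\geq0$ for $k\geq2$. So Eq.~\eqref{eq:wall} holds whenever $\epsilon_w\geq3\epsilon/4$. This range includes the wetting transition reported there, at $\epsilon_w\approx\epsilon$ for $\beta\epsilon=1.2$.

Complete wetting requires $\Delta=\gamma$, where $\gamma$ is the tension of an interface parallel to the wall. If $\Delta_\B$ is smaller than the exact $\gamma$, it follows that the liquid does not wet the wall. For nearest neighbour interactions in two dimensions $\gamma$ is known, so a one-dimensional DFT calculation can establish partial wetting in the true model, even at a wall with a van der Waals tail.

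\section{Conclusions}\label{sec:conclusions}

We have extended the mean-field and Bethe bounds on the grand potential of an attractive lattice gas to differences of grand potentials. As a result, the liquid-gas tensions calculated with these DFTs are rigorous upper bounds, with the Bethe value always at least as accurate as the mean-field one. The square-gradient formula is an upper bound too, and so is the DFT adhesion tension at a wall whose net field favours the liquid. In this generality neither bound in Eq.~\eqref{eq:main} can be lowered by a constant factor. The Bethe bound is an equality on trees, and the systems of \S\ref{sec:mf} approach equality in the mean-field bound.

There are three limitations. The bounds vanish at the critical temperatures of the approximate theories, so they do not describe the true critical region. There the bound of Ref.~\onlinecite{BLP}, which contains the exact magnetisation, is stronger. Second, Eq.~\eqref{eq:wall} does not cover walls whose net field changes sign. Third, Young's equation $\cos\theta=\Delta/\gamma$ involves two quantities that are bounded from the same side, so we obtain no ordering of the contact angles.

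\begin{thebibliography}{99}
\bibitem{Evans79} R. Evans, Adv. Phys. \textbf{28}, 143 (1979).

\bibitem{HTA} A. P. Hughes, U. Thiele and A. J. Archer, ``An introduction to microscopic theories for inhomogeneous liquids: getting started with density functional theory and the wetting transition'', arXiv:1311.1964 (2013).

\bibitem{Ruozzi} N. Ruozzi, ``The Bethe partition function of log-supermodular graphical models'', Adv. Neural Inf. Process. Syst. \textbf{25} (2012), arXiv:1202.6035.

\bibitem{MO} M. Maeritz and M. Oettel, ``A density functional for the lattice gas from fundamental measure theory'', arXiv:2104.12723 (2021).

\bibitem{Onsager} L. Onsager, Phys. Rev. \textbf{65}, 117 (1944).

\bibitem{ABCP} G. Alberti, G. Bellettini, M. Cassandro and E. Presutti, ``Surface tension in Ising systems with Kac potentials'', J. Stat. Phys. \textbf{82}, 743 (1996).

\bibitem{BLP} J. Bricmont, J. L. Lebowitz and C.-E. Pfister, ``On the surface tension of lattice systems'', Ann. N.Y. Acad. Sci. \textbf{337}, 214 (1980).

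\bibitem{Pfister} C.-E. Pfister, ``Interface free energy or surface tension: definition and basic properties'', arXiv:0911.5232 (2009).

\bibitem{Thompson} C. J. Thompson, ``Upper bounds for Ising model correlation functions'', Commun. Math. Phys. \textbf{24}, 61 (1971).

\bibitem{Ginibre} J. Ginibre, ``General formulation of Griffiths' inequalities'', Commun. Math. Phys. \textbf{16}, 310 (1970).

\bibitem{FV} S. Friedli and Y. Velenik, \textit{Statistical Mechanics of Lattice Systems} (Cambridge University Press, 2017), Chap.~3.

\bibitem{FKG} C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, ``Correlation inequalities on some partially ordered sets'', Commun. Math. Phys. \textbf{22}, 89 (1971).

\bibitem{Vontobel} P. O. Vontobel, ``Counting in graph covers: a combinatorial characterization of the Bethe entropy function'', IEEE Trans. Inf. Theory \textbf{59}, 6018 (2013).

\bibitem{Koehler} F. Koehler, ``Fast convergence of belief propagation to global optima: beyond correlation decay'', Adv. Neural Inf. Process. Syst. \textbf{32} (2019), arXiv:1905.09992.

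\bibitem{Lebowitz74} J. L. Lebowitz, ``GHS and other inequalities'', Commun. Math. Phys. \textbf{35}, 87 (1974).

\bibitem{vB} H. van Beijeren, ``Interface sharpness in the Ising system'', Commun. Math. Phys. \textbf{40}, 1 (1975).

\bibitem{JL} J. Jiang and S. Lang, ``No roughening transition for the Ising model on $\mathbb Z^d$ with $d\geq4$'', arXiv:2611.27805 (2026).

\bibitem{Csikvari} The use of repeated 2-lifts to compare a graph with a tree follows P. Csikv\'ari, ``Lower matching conjecture, and a new proof of Schrijver's and Gurvits's theorems'', J. Eur. Math. Soc. \textbf{19}, 1811 (2017). For comparisons of Ising correlations on a graph and its lifts, see Y. Watanabe, ``A covering conjecture for the first Lee-Yang zero of the ferromagnetic Ising model'', arXiv:2612.02542 (2026).

\bibitem{DM} A. Dembo and A. Montanari, ``Ising models on locally tree-like graphs'', Ann. Appl. Probab. \textbf{20}, 565 (2010).

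\bibitem{MMR} A. Messager, S. Miracle-Sol\'e and J. Ruiz, ``Convexity properties of the surface tension and equilibrium crystals'', J. Stat. Phys. \textbf{67}, 449 (1992).

\bibitem{CH} J. W. Cahn and J. E. Hilliard, J. Chem. Phys. \textbf{28}, 258 (1958).

\bibitem{RW} J. S. Rowlinson and B. Widom, \textit{Molecular Theory of Capillarity} (Clarendon Press, 1982).

\bibitem{FP} J. Fr\"ohlich and C.-E. Pfister, ``Semi-infinite Ising model II. The wetting and layering transitions'', Commun. Math. Phys. \textbf{112}, 51 (1987).
\end{thebibliography}
\end{document}
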